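\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spf}{\mathrm{Sp}^{\mathrm{fin}}}
\newcommand{\Sf}{\mathcal{S}_*^{\mathrm{fin}}}
\newcommand{\Alg}{\mathrm{Alg}^{\mathrm{nu}}_{\E_n}}
\newcommand{\Aug}{\mathrm{Alg}^{\mathrm{aug}}_{\E_n}}
\newcommand{\coAlg}{\mathrm{coAlg}^{\mathrm{nu}}_{\E_n}}
\newcommand{\Mod}{\mathrm{Mod}}
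\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Collapse maps and loops of $\E_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Heuts and Land: in a stably $\E_n$-monoidal $\infty$-category, looping an augmented $\E_n$-algebra $n$ times produces a trivial square-zero extension. In particular, the cochain algebra of the $n$-sphere is $\E_n$-formal. The proof rests on an explicit zigzag of maps of pointed spaces. It replaces the diagonal of $S^n$ by a smash product of collapse maps onto disjoint little cubes, which is constant.
\end{abstract}

\maketitle

\tableofcontents

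\section{Introduction}

Cup products vanish in the reduced cohomology of a suspension, because the two components of the diagonal $S^1 \to S^1 \wedge S^1$ can be deformed to have disjoint supports. Formality asks for a coherent version of this vanishing on the level of cochains. Over the rationals one has such a version for the entire $\E_\infty$-structure. Over $\mathbb{F}_p$ this is impossible even for spheres, since the zeroth Steenrod operation is the identity.

Heuts and Land \cite{HL} showed that for an $n$-fold suspension, the $\E_n$-structure vanishes coherently with any coefficients. For an $\E_{n+1}$-ring spectrum $R$ and a pointed space $X$, let $C^*(X;R)$ be the limit of the constant $X$-indexed diagram of $\E_n$-$R$-algebras with value $R$, augmented by restriction to the basepoint. Call an augmented $\E_n$-algebra \emph{trivial} if it is equivalent to a trivial square-zero extension $\tr(V)$ of the unit; the functor $\tr$ is recalled in Section~\ref{subsec:prelim-alg}.

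\begin{introthm}[Heuts--Land]\label{thm:A}
For every $\E_{n+1}$-ring spectrum $R$ and every pointed space $X$, the augmented $\E_n$-$R$-algebra $C^*(\Sigma^n X;R)$ is trivial.
\end{introthm}

They deduce this from the following general result \cite[Theorem B and Corollary 2.12]{HL}, and the purpose of this note is to prove it in a simpler way.

\begin{introthm}[Heuts--Land]\label{thm:B}
For every stably $\E_n$-monoidal $\infty$-category $\C$ there is an equivalence of augmented $\E_n$-algebras
\[ \Omega^n A \simeq \tr(\Omega^n \m(A)), \]
natural in $A \in \Aug(\C)$, where $\m(A) \in \C$ is the augmentation ideal. In particular, $\Omega^n A$ is trivial.
\end{introthm}

Over an ordinary commutative ring these statements follow from earlier work of Berger--Fresse \cite{BF} and Fresse \cite{Fresse}, and Heuts and Land also attribute an unpublished version of Theorem~\ref{thm:A} in that setting to Mandell. The general proof in \cite{HL} goes through the bar construction. It uses Dunn additivity, Lurie's computation of the bar construction of a free algebra, and resolutions by free algebras to factor the suspension functor of $\E_n$-algebras through $\E_{n-1}$-algebras. It then passes to right adjoints and iterates.

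Our proof of Theorem~\ref{thm:B} needs none of these steps. The pointed space $S^n$ has two evident structures of a non-counital $\E_n$-coalgebra for the smash product: the diagonal one, $\Delta S^n$, and the one with zero comultiplication, $ZS^n$. Cotensoring $A$ with the first gives $\Omega^n A$, and cotensoring with the second gives a trivial algebra, in both cases for formal reasons. It is therefore enough to show that $\Delta S^n \simeq ZS^n$. The point is that both structures can be twisted by an action of the monoid $M = \E_n(1)$ of single little cubes. Since $M$ is contractible, twisting changes neither of them up to equivalence. But if we twist by the action which collapses $S^n$ onto a little cube, the two become \emph{equal}, since no point lies in two disjoint cubes. Writing $S^n_{\col}$ for the sphere with this action, we obtain the zigzag
\begin{equation}\label{eq:zigzag}
\Delta S^n \xleftarrow{\ \simeq\ } \Delta(S^n \wedge M_+) \xrightarrow{\ \simeq\ } \Delta S^n_{\col} \;=\; Z S^n_{\col} \xleftarrow{\ \simeq\ } Z(S^n \wedge M_+) \xrightarrow{\ \simeq\ } ZS^n.
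\end{equation}

Several ingredients are borrowed. The description of loops as a tensor product with cochains on the circle appears in \cite{BF} for chain complexes, and in the work of Antol\'in-Camarena, Brantner and Heuts \cite[\S 2]{ABH} for spectra. The second square of operads in \cite[Theorem 1.7]{ABH} expresses a stable form of the equivalence $\Delta S^n \simeq ZS^n$, but is derived there from \cite{HL}. The collapse maps are those by which little cubes act on iterated loop spaces \cite{BV,May}. They make $S^n$ an $\E_n$-coalgebra for the wedge sum, a structure studied by Flynn-Connolly, Moreno-Fern\'andez and Wierstra \cite{MW,FMW}. Arguments with disjoint supports are also familiar from factorization algebras, as in Knudsen's work \cite{Knudsen}. Our contribution is the comparison \eqref{eq:zigzag} and the resulting proof, which we have not seen elsewhere. We do not reprove the factorization through $\E_{n-1}$-algebras, nor the separate results of \cite{HL} on sharpness and on monads.

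The note is organized as follows. Section~\ref{sec:spheres} constructs the zigzag, Section~\ref{sec:loops} deduces Theorem~\ref{thm:B}, and Section~\ref{sec:cochains} treats Theorem~\ref{thm:A} and formality. Every augmented $\E_0$-algebra in a stable $\infty$-category is trivial, naturally so, and we therefore fix $n \geq 1$ from now on.

\section{Coalgebra structures on spheres}\label{sec:spheres}

\subsection{Preliminaries}
Let $J = (0,1)^n$, and let $M$ be the topological monoid, under composition, of the maps $c \colon J \to J$ of the form
\[ c(x_1,\dots,x_n) = (a_1x_1+b_1, \dots, a_nx_n+b_n), \qquad a_i>0, \quad b_i \geq 0, \quad a_i+b_i \leq 1. \]
It is a convex subset of $\R^{2n}$, so it contracts onto its identity element. The space $\E_n(k)$ of the little cubes operad consists of the tuples $(c_1,\dots,c_k) \in M^k$ with pairwise disjoint images. Operadic composition of $c = (c_i)_i$ with tuples $d_i = (d_{ij})_j$ is given by $c \circ (d_1,\dots,d_k) = (c_id_{ij})_{i,j}$.

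Discarding the operation of arity zero gives the non-unital operad $\E_n^{\mathrm{nu}}$. We write $\Alg(\V)$ for the $\infty$-category of its algebras in an $\E_n$-monoidal $\infty$-category $\V$. For symmetric monoidal $\V$ we put
\[ \coAlg(\V) = \Alg(\V^\op)^\op \]
and call its objects simply \emph{coalgebras}. The forgetful functors to $\V$ are denoted by $U$. They are conservative \cite[\S 3.2.2]{HA}.

Let $\T$ be the topological category of compactly generated pointed spaces having the pointed homotopy type of a finite CW complex. With the smash product, it presents the symmetric monoidal $\infty$-category $\Sf$ of finite pointed spaces. A \emph{strict coalgebra} is an algebra in $\T^\op$ over the topological operad $\E_n^{\mathrm{nu}}$. Explicitly, it is a space $Q \in \T$ with pointed maps $\delta_c \colon Q \to Q^{\wedge k}$ for $k \geq 1$, depending continuously and $\Sigma_k$-equivariantly on $c \in \E_n(k)$, such that $\delta_{\id} = \id$ and
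\begin{equation}\label{eq:coassoc}
(\delta_{d_1} \wedge \dots \wedge \delta_{d_k}) \circ \delta_c = \delta_{c \circ (d_1,\dots,d_k)}.
\end{equation}
On taking operadic nerves \cite[\S 2.1.1]{HA}, strict coalgebras and their maps give objects and morphisms of $\coAlg(\Sf)$. As $U$ is conservative, a strict map which is a pointed homotopy equivalence gives an equivalence of coalgebras.

\subsection{The diagonal and the zero coalgebra}
By an \emph{$M$-space} we mean a space $K \in \T$ with a continuous right action of $M$ fixing the basepoint.

\begin{definition}
For an $M$-space $K$, let $\Delta K$ and $ZK$ be the strict coalgebras with underlying space $K$ on which $c = (c_1,\dots,c_k) \in \E_n(k)$ acts as follows:
\[
\Delta K\colon \quad \delta_c(x) = xc_1 \wedge \dots \wedge xc_k,
\qquad\qquad
ZK\colon \quad \delta_c(x) = \begin{cases} xc_1 & \text{if } k=1, \\ * & \text{if } k \geq 2. \end{cases}
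\]
\end{definition}

Continuity, equivariance and the unit condition are clear. For $\Delta K$, both sides of \eqref{eq:coassoc} send $x$ to $\bigwedge_{i,j} xc_id_{ij}$. For $ZK$, equation \eqref{eq:coassoc} is the associativity of the action if $c$ and all the $d_i$ are unary. Otherwise the composite has arity at least two, as there are no nullary operations, and both sides are constant.

Both $\Delta$ and $Z$ are functorial in equivariant pointed maps. A space for which no action is specified carries the trivial one. In that case $\Delta K$ is the usual diagonal coalgebra and $ZK$ is $K$ with the zero comultiplication.

\begin{theorem}\label{thm:sphere}
The coalgebras $\Delta S^n$ and $ZS^n$ are equivalent in $\coAlg(\Sf)$.
\end{theorem}

\begin{proof}
Write $S^n = \bar J/\partial \bar J = J \cup \{*\}$, and let $S^n_{\col}$ be this space with the action
\[ xc = \begin{cases} c^{-1}(x) & \text{if } x \in c(J), \\ * & \text{otherwise.} \end{cases} \]
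This is a right action, since $x \in cd(J)$ if and only if $x \in c(J)$ and $c^{-1}(x) \in d(J)$. To see that it is continuous, regard $c$ as an affine automorphism of $\R^n$ and let $q \colon \R^n \to S^n$ collapse the complement of $J$. The action is then induced by the continuous map $\bar J \times M \to S^n$ sending $(x,c)$ to $q(c^{-1}(x))$.

Let $(c_1,\dots,c_k) \in \E_n(k)$ with $k \geq 2$. No point $x$ lies in both $c_1(J)$ and $c_2(J)$, so one of $xc_1$ and $xc_2$ is the basepoint, and hence so is $xc_1 \wedge \dots \wedge xc_k$. This says that
\[ \Delta S^n_{\col} = Z S^n_{\col} \]
as strict coalgebras.

Now let $M$ act on $S^n \wedge M_+$ by $(x \wedge c)d = x \wedge cd$. There are equivariant maps
\[ S^n \xleftarrow{\ p\ } S^n \wedge M_+ \xrightarrow{\ a\ } S^n_{\col}, \qquad p(x \wedge c) = x, \quad a(x \wedge c) = xc. \]
The map $x \mapsto x \wedge \id$ is a pointed homotopy equivalence because $M$ is contractible. It is a section of both $p$ and $a$, so these are pointed homotopy equivalences too. Applying $\Delta$ and $Z$ to $p$ and $a$ yields the four equivalences in \eqref{eq:zigzag}.
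\end{proof}

\section{Loops of $\E_n$-algebras}\label{sec:loops}

\subsection{Preliminaries}\label{subsec:prelim-alg}
Fix a stably $\E_n$-monoidal $\infty$-category $\C$, that is, a stable $\infty$-category with an $\E_n$-monoidal structure which is exact in each variable. After enlarging the universe we may assume that $\C$ is small. We use the following standard facts. None of them is particular to $\E_n$, and all hold equally for $\E_\infty$.

\begin{enumerate}
\item\label{fact:nu} The augmentation ideal defines an equivalence $\Aug(\C) \simeq \Alg(\C)$ \cite[Proposition 5.4.4.10]{HA}. We identify these two $\infty$-categories, so that $\m$ becomes $U$. They have finite limits, and $U$ preserves and detects these \cite[\S 3.2.2]{HA}.

\item\label{fact:stab} The functor $U$ induces an equivalence on stabilizations $\Sp(\Alg(\C)) \to \Sp(\C) \simeq \C$ \cite[Theorem 7.3.4.7]{HA}. As in \cite[\S 2.3]{HL}, the \emph{trivial algebra functor} is the composite
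\[ \tr \colon \C \simeq \Sp(\Alg(\C)) \xrightarrow{\Omega^\infty} \Alg(\C). \]
In particular $U \circ \tr \simeq \id$.

\item\label{fact:lex} If $\D$ is stable and $\mathcal{B}$ has finite limits, then $\Omega^\infty$ induces an equivalence $\Fun^{\lex}(\D,\Sp(\mathcal{B})) \simeq \Fun^{\lex}(\D,\mathcal{B})$ on functors preserving finite limits \cite[Corollary 1.4.2.23]{HA}.

\item\label{fact:action} The action $\Spf \times \C \to \C$ of finite spectra is an $\E_n$-monoidal functor, exact in each variable. Its restriction to $\{\bS\} \times \C$ is the identity as an $\E_n$-monoidal functor.
\end{enumerate}

Here is how the last fact follows from \cite[\S\S 4.8.1--4.8.2]{HA}. Presentable stable $\infty$-categories form a symmetric monoidal $\infty$-category with unit $\Sp$, in which $\Ind(\C)$ is an $\E_n$-algebra. The forgetful functor to $\infty$-categories is lax symmetric monoidal. Hence $\Sp \times \Ind(\C) \to \Sp \otimes \Ind(\C) \simeq \Ind(\C)$ is $\E_n$-monoidal and restricts to the identity on $\{\bS\} \times \Ind(\C)$. Being exact in each variable, it carries $\Spf \times \C$ into $\C$.

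The first three facts give a way of recognizing trivial algebras.

\begin{lemma}\label{lem:recognition}
Let $\D$ be a stable $\infty$-category and $F \colon \D \to \Alg(\C)$ a functor such that $UF$ is exact. Then $F \simeq \tr \circ UF$, naturally in $F$.
\end{lemma}

\begin{proof}
By (\ref{fact:nu}), $F$ preserves finite limits. By (\ref{fact:stab}) and (\ref{fact:lex}), composition with $\tr$ is an equivalence $\Fun^{\lex}(\D,\C) \to \Fun^{\lex}(\D,\Alg(\C))$. Composition with $U$ is left inverse to it, and hence also right inverse.
\end{proof}

The fourth fact lets us cotensor algebras with coalgebras. For $E \in \Spf$ and $V \in \C$ write $V^E = E^\vee \otimes V$. Since Spanier--Whitehead duality is symmetric monoidal, this defines an $\E_n$-monoidal functor $(\Spf)^\op \times \C \to \C$. On algebras it induces a functor
\[ \coAlg(\Spf)^\op \times \Alg(\C) \lto \Alg(\C), \qquad (Q,A) \mapsto A^Q, \]
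with natural equivalences
\begin{equation}\label{eq:cotensor}
U(A^Q) \simeq (UA)^{UQ} \qquad \text{and} \qquad A^{\bS} \simeq A,
\end{equation}
where $\bS$ has the coalgebra structure of the monoidal unit. For a coalgebra $Q$ in $\Sf$ we abbreviate $A^{\Sigma^\infty Q}$ to $A^Q$, using that $\Sigma^\infty$ is symmetric monoidal.

\subsection{Triviality of $n$-fold loop objects}
It remains to identify the cotensors with the two coalgebras of Theorem~\ref{thm:sphere}.

\begin{lemma}\label{lem:diagonal}
There is an equivalence $A^{\Delta S^n} \simeq \Omega^n A$, natural in $A \in \Alg(\C)$.
\end{lemma}

\begin{proof}
The diagonal coalgebra $\Delta K$ is a topologically enriched functor of $K \in \T$, so it defines a functor $\Sf \to \coAlg(\Sf)$ with $U\Delta \simeq \id$. Consider
\[ G \colon (\Sf)^\op \lto \Fun(\Alg(\C),\Alg(\C)), \qquad G(K)(A) = A^{\Delta K}. \]
This preserves finite limits. Indeed, that can be checked after evaluating at $A$ and applying $U$, which gives the functor $K \mapsto (UA)^{\Sigma^\infty K}$. Therefore $G(S^n) \simeq \Omega^n G(S^0)$. As $\Delta S^0$ is the unit coalgebra, $G(S^0)$ is the identity by \eqref{eq:cotensor}.
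\end{proof}

\begin{lemma}\label{lem:zero}
There is an equivalence $A^{ZS^n} \simeq \tr(\Omega^n UA)$, natural in $A \in \Alg(\C)$.
\end{lemma}

\begin{proof}
We first note that the zero comultiplication makes sense for spectra. Let $\mathcal{A}$ be the ordinary category of cofibrant orthogonal spectra \cite{MMSS}. Its localization at the stable equivalences is a symmetric monoidal functor $\mathcal{A} \to \Sp$ \cite[\S 4.1.7]{HA}. Every $E \in \mathcal{A}$ is functorially a non-counital cocommutative coalgebra, with comultiplication the zero map $E \to E \wedge E$. Localizing and restricting to $\E_n^{\mathrm{nu}}$ gives a functor $\mathcal{A} \to \coAlg(\Sp)$. It inverts stable equivalences because $U$ is conservative, and so it descends to a functor
\[ Z \colon \Sp \lto \coAlg(\Sp) \qquad \text{with} \qquad UZ \simeq \id. \]
The point-set suspension spectrum functor, which presents $\Sigma^\infty$, is strong symmetric monoidal and preserves zero maps. Hence $\Sigma^\infty (ZS^n) \simeq Z(\Sigma^\infty S^n)$.

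Now apply Lemma~\ref{lem:recognition} to the functor
\[ F_A \colon (\Spf)^\op \lto \Alg(\C), \qquad E \mapsto A^{ZE}. \]
By \eqref{eq:cotensor}, $UF_A$ is the exact functor $E \mapsto (UA)^E$. We obtain $A^{ZE} \simeq \tr((UA)^E)$, naturally in $A$ and $E$. The claim is the case $E = \Sigma^\infty S^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:diagonal}, Theorem~\ref{thm:sphere} and Lemma~\ref{lem:zero} give, in this order, natural equivalences
\[ \Omega^n A \simeq A^{\Delta S^n} \simeq A^{ZS^n} \simeq \tr(\Omega^n UA). \qedhere \]
\end{proof}

Naturality also yields the dual statement that $n$-fold suspensions are free \cite[Corollary 2.13]{HL}.

\begin{corollary}
Suppose in addition that $\C$ is presentably $\E_n$-monoidal, and let $\mathrm{free}$ and $L$ be the left adjoints of $U$ and $\tr$. Then the $n$-fold suspension functor of $\Aug(\C)$ is equivalent to $\mathrm{free} \circ \Sigma^n \circ L$.
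\end{corollary}

\begin{proof}
The right adjoints of these two functors are $\Omega^n$ and $\tr \circ \Omega^n \circ U$.
\end{proof}

\section{Cochains on suspensions}\label{sec:cochains}

We finish by specializing to cochain algebras. No finiteness assumption on $X$ is needed, since the only spaces we have cotensored with are finite ones independent of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The $\infty$-category $\Mod_R$ is stably $\E_n$-monoidal. By its definition as a limit, $C^*(-;R)$ takes pushouts of pointed spaces to pullbacks in $\Aug(\Mod_R)$, and it takes the point to the zero object $R$. Thus $C^*(\Sigma^n X;R) \simeq \Omega^n C^*(X;R)$, which is trivial by Theorem~\ref{thm:B}.
\end{proof}

For ordinary coefficients this gives the formality result \cite[Theorem 4.4]{HL}. We regard a cohomology ring as a commutative differential graded algebra with zero differential.

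\begin{corollary}
Let $R$ be an ordinary commutative ring and $X$ a pointed space whose reduced cochains $\tilde C^*(X;R)$ are equivalent to $\tilde H^*(X;R)$ in $\Mod_R$. Then $C^*(\Sigma^n X;R) \simeq H^*(\Sigma^n X;R)$ as augmented $\E_n$-$R$-algebras. In particular, $S^n$ is $\E_n$-formal over $R$.
\end{corollary}

\begin{proof}
The localization functor from chain complexes to $\Mod_R$ is lax symmetric monoidal \cite[Theorem A.7]{NS}. Equipping a chain complex with the zero product therefore defines a functor to $\Alg(\Mod_R)$. It inverts quasi-isomorphisms, so it descends to a section of $U$, and this section is $\tr$ by Lemma~\ref{lem:recognition}. Since reduced cup products vanish on $\Sigma^n X$, the algebra $H^*(\Sigma^n X;R)$ is trivial. So is $C^*(\Sigma^n X;R)$ by Theorem~\ref{thm:A}, and the two augmentation ideals are equivalent in $\Mod_R$ by hypothesis.
\end{proof}

\end{document}
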